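\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\QED}{\mbox{}\hfill\rule{6pt}{6pt}\medskip\par}

\title{A monotonicity formula keeps the solutions of quadratic reaction-diffusion systems bounded, in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Caputo, Goudon and Vasseur: reaction-diffusion systems on $\R^N$ which conserve mass and dissipate entropy have global smooth solutions when the reaction terms are quadratic, or slightly super-quadratic. We average the total mass against heat kernels whose width ranges over a suitable interval. One differentiation shows that this average decays like a power of the length of the interval, and one application of Duhamel's formula turns this decay into an $L^\infty$ bound. The bound requires neither the entropy nor any regularity theory for equations with rough coefficients, and the admissible growth exponent is explicit.
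\end{abstract}

{\small
\noindent{\bf Keywords.} Reaction-diffusion systems. Global regularity. Monotonicity formula.

\medskip
\noindent{\bf Math.~Subject Classification.} 35K45, 35B65, 35K57.
}

\section{Introduction}

Our model problem is the reaction-diffusion system
\begin{equation}\label{four}
\partial_t a_i-d_i\Delta a_i=(-1)^{i+1}(a_2a_4-a_1a_3),\qquad i\in\{1,2,3,4\},\ t\geq0,\ x\in\R^N,
\end{equation}
for the concentrations $a_i\geq0$ of four chemicals engaged in the reversible reaction
\[A_1+A_3\rightleftharpoons A_2+A_4.\]
The diffusion coefficients are constants such that
\begin{equation}\label{coef}
0<\delta_\star\leq d_i\leq\delta^\star.
\end{equation}
Bounded data give rise to a solution for a short time, and the issue is to exclude blow-up. The reaction terms add up to zero. Hence, if the $d_i$ coincide, the total mass
\[M(t,x)=\sum_i a_i(t,x)\]
solves a heat equation and stays bounded. If they differ, this argument is lost, and control of the mass is in general not enough to prevent blow-up \cite{PS1,PS2}; see \cite{Pie} for a survey.

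We treat \eqref{four} as an instance of the Cauchy problem
\begin{equation}\label{sys}
\partial_t a_i-d_i\Delta a_i=Q_i(a),\qquad a_i\big|_{t=0}=a_i^0,\qquad i\in\{1,\dots,p\},
\end{equation}
where \eqref{coef} holds and $Q:\R^p\to\R^p$ is locally Lipschitz. We assume that there are constants $K,q>0$ such that, for all $a\in[0,\infty)^p$ and all $i$,
\begin{enumerate}
\item[H1)] $Q_i(a)\leq K(1+a_1+\dots+a_p)^q$,
\item[H2)] $Q_i(a)\geq0$ whenever $a_i=0$,
\item[H3)] $Q_1(a)+\dots+Q_p(a)\leq0$.
\end{enumerate}
The first condition limits the growth, the second keeps the concentrations non negative, and the third says that no mass is created.

\medskip
Global smooth solutions were obtained in \cite{GV} for $q=2$ in two dimensions, in \cite{CV} for $q<2$, and in \cite{CDF} for nearly equal diffusion coefficients. For general coefficients and $N\geq3$, the available proofs are of three kinds.
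\begin{itemize}
\item The first kind rests on a H\"older estimate for a parabolic equation whose coefficient is merely bounded, as in the theory of Krylov and Safonov \cite{KS}. Kanel \cite{Kan} treated conservative quadratic systems in this way. Caputo, Goudon and Vasseur \cite{CGV} reached $q\leq2+\nu_0$, for a non explicit $\nu_0>0$, by combining such an estimate with the Alexandrov--Bakelman--Pucci inequality and a De Giorgi iteration on the entropy. Fellner, Morgan and Tang \cite{FMT} obtained slightly super-quadratic growth without any entropy condition, by combining it with Kanel's auxiliary problems and interpolation estimates on first and second derivatives.
\item Souplet's short proof \cite{Sou} avoids the H\"older estimate by applying Kanel's auxiliary problems and interpolation estimates to the entropy variables. It covers \eqref{four} in all dimensions. Its gain is a logarithm, so that it does not reach any power $q>2$.
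\item Bouton, Desvillettes and Dietert prove the H\"older estimate directly, with an explicit exponent, and conclude by one-sided interpolation inequalities when $N\leq4$ \cite{BDD1}. More recently they have given a very short entropy proof for \eqref{four} when $N\leq3$ \cite{BDD2}.
\end{itemize}
The papers \cite{FMT,Sou,BDD1,BDD2} also deal with bounded domains, which we do not consider.

\medskip
The purpose of this note is to prove the main results of \cite{CGV}, in all dimensions and including the super-quadratic range, by a direct computation with the heat kernel. By a \emph{solution} on $[0,T)$ we mean a continuous function on $[0,T)\times\R^N$ which is bounded on $[0,T']\times\R^N$ for every $T'<T$, takes the prescribed initial value, and satisfies the equations in the sense of distributions.

\begin{theo}\label{T1}
Let $N\geq1$. For all non negative data $a_1^0,\dots,a_4^0\in C^\infty(\R^N)\cap L^\infty(\R^N)$, system \eqref{four} has a unique solution on $[0,\infty)$. It is non negative, bounded on $[0,T]\times\R^N$ for every finite $T$, and of class $C^\infty$ on $[0,\infty)\times\R^N$.
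\end{theo}

\begin{theo}\label{T2}
Let $N\geq1$ and set
\begin{equation}\label{nu}
\nu_0=\frac12\Big(\frac{\delta_\star}{2\delta^\star}\Big)^{N/2}.
\end{equation}
Assume H1)--H3) with $q\leq2+\nu_0$. For all non negative data $a_1^0,\dots,a_p^0\in C^\infty(\R^N)\cap L^\infty(\R^N)$, problem \eqref{sys} has a unique solution on $[0,\infty)$. It is classical, non negative, and bounded on $[0,T]\times\R^N$ for every finite $T$. If $Q$ is of class $C^\infty$, it is of class $C^\infty$ on $[0,\infty)\times\R^N$.
\end{theo}

Theorem~\ref{T1} is the case $p=4$, $q=2$, $K=1$ of Theorem~\ref{T2}.

\begin{rmk}\rm
Theorem~\ref{T2} contains \cite[Theorem~1.2]{CGV}. The hypotheses there are
\[
|\nabla Q_i(a)|\leq\mathscr Q|a|^{q-1},\qquad \sum_jQ_j(a)=0,\qquad\sum_jQ_j(a)\ln a_j\leq0,
\]
together with a sign condition meant to preserve positivity. The first two give H1) and H3), and the third already implies H2). Indeed, if $Q_i(a)<0$ at a point where $a_i=0$ and the other coordinates are positive, then $\sum_jQ_j\ln a_j$ tends to $+\infty$ as $a_i\downarrow0$; the rest of the face $\{a_i=0\}$ follows by continuity. As required in \cite{CGV}, $\nu_0$ depends only on $N,\delta_\star,\delta^\star$, and $2+\nu_0\leq2\frac{N+1}N$. Smoothness of $Q$ is tacitly assumed in the $C^\infty$ assertion of \cite{CGV}. It cannot be dispensed with, since spatially constant solutions solve $\dot a=Q(a)$.
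\end{rmk}

Section~\ref{S2} reduces Theorem~\ref{T2} to two estimates and explains where the ideas come from. The first estimate, a monotonicity formula for the total mass, is proved in Section~\ref{S3}. The second, the $L^\infty$ bound, is deduced from it in Section~\ref{S4}. These two sections contain the whole a priori argument. The standard local theory is recalled in Appendix~\ref{A}.

\section{Main steps of the proof}\label{S2}

\subsection{Local solutions, blow-up criterion and regularity}

For $s>0$ and $f$ bounded, we write
\[
P_sf=G_s*f,\qquad G_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/(4s)},
\]
and $P_0f=f$. These operators preserve order and constants, and $P_sP_r=P_{s+r}$. The following statement is classical and does not involve H1) or H3).

\begin{proposition}\label{local}
Let $Q$ be locally Lipschitz and satisfy H2), and let the data be as in Theorem~\ref{T2}. Then \eqref{sys} has a unique maximal solution, defined on an interval $[0,\Tm)$. It is non negative and classical, and it is $C^\infty$ if $Q$ is. For $0\leq t_0\leq t<\Tm$,
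\begin{equation}\label{duh}
a_i(t)=P_{d_i(t-t_0)}a_i(t_0)+\int_{t_0}^tP_{d_i(t-\sigma)}Q_i(a(\sigma))\ud\sigma.
\end{equation}
If $\Tm<\infty$, then $a$ is unbounded on $[0,\Tm)\times\R^N$.
\end{proposition}

From now on $a$ is this solution, $M=\sum_ia_i$, and $m_0=\|M(0)\|_{L^\infty(\R^N)}$. Since H1) becomes weaker as $q$ increases, we take $q=2+\nu_0$.

\subsection{The key intermediate statements}

The first statement controls Gaussian averages of the total mass. It holds whatever the growth of $Q$.

\begin{proposition}[Monotonicity formula]\label{mono}
Assume H2) and H3). Fix $t\in(0,\Tm)$ and $x\in\R^N$, and set
\begin{equation}\label{E}
E(\tau)=\int_{\delta_\star\tau}^{2\delta^\star\tau}\big(P_sM(t-\tau)\big)(x)\ud s,\qquad0<\tau\leq t.
\end{equation}
Then $\tau\mapsto\tau^{-\nu_0}E(\tau)$ is non decreasing, and
\begin{equation}\label{decay}
E(\tau)\leq2\delta^\star m_0\,t^{1-\nu_0}\,\tau^{\nu_0}.
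\end{equation}
\end{proposition}

The second statement is the pointwise bound that follows from it.

\begin{lemma}\label{sup}
Assume H1)--H3), and set $\kappa=2^{1+N/2}\delta^\star/\delta_\star$. For every $T\in(0,\Tm)$,
\[
\sup_{[0,T]\times\R^N}M\leq\big(2+2\kappa m_0(1+2pKT)\big)^{1/\nu_0^2}.
\]
\end{lemma}

Theorem~\ref{T2} follows at once. If $\Tm$ were finite, Lemma~\ref{sup} and the inequalities $0\leq a_i\leq M$ would bound $a$ on $[0,\Tm)\times\R^N$, which Proposition~\ref{local} forbids. Hence $\Tm=\infty$, and the other assertions are part of Proposition~\ref{local}.

\subsection{Preliminary comments}

We need one more property of the heat kernel. Since $s^{N/2}G_s(x)$ is non decreasing in $s$,
\begin{equation}\label{comp}
P_sf\leq(r/s)^{N/2}P_rf\qquad\text{for }f\geq0\text{ and }0<s\leq r.
\end{equation}

The idea behind \eqref{E} is to regard the width $s$ of the Gaussian as a new space variable. On $P_sa_i$ the Laplacian acts as $\partial_s$, so that \eqref{sys} becomes a system of transport equations on a half-line, with speeds $d_i$. The interval $[\delta_\star\tau,2\delta^\star\tau]$ contains all the characteristics issued from $\tau=s=0$, and therefore $E$ is monotone. Its right end moves strictly faster than every characteristic, and by \eqref{comp} the flux through this end is at least a fixed fraction of $E/\tau$. This produces the exponent $\nu_0$.

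Several ingredients are borrowed. Estimate \eqref{decay} says that the mass in a ball of radius $r$, at time $t-r^2$, is $O(r^{N-2+2\nu_0})$. The insight that a bound of this type breaks the quadratic scaling is that of \cite[Section~3]{CGV}, where it is derived from the H\"older estimate; see also \cite{YKSTZ}. Inequality \eqref{comp} was used for reaction-diffusion systems by Martin and Pierre \cite{MP}. Monotone quantities built on backward heat kernels are familiar from \cite{GK,Str}, and gaining a power from a boundary term is in the spirit of Widman's hole-filling \cite{Wid}. Finally, our computation can be read as an instance of the duality method \cite{PS1,Pie}, with the test function
\[
\varphi(\tau,\cdot)=\tau^{-\nu_0}\int_{\delta_\star\tau}^{2\delta^\star\tau}G_s\ud s .
\]
This is a self-similar supersolution of Barenblatt's equation $\partial_\tau\varphi=\max(\delta_\star\Delta\varphi,\delta^\star\Delta\varphi)$, whose anomalous exponents are studied in \cite{BS,KPV}. What is new, to the best of our knowledge, is the explicit functional \eqref{E} and the direct route it gives to the $L^\infty$ bound.

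\section{Weak estimate on the total mass: proof of Proposition~\ref{mono}}\label{S3}

For $0\leq\tau\leq t$ and $s>0$, let $u_i(\tau,s)=\big(P_sa_i(t-\tau)\big)(x)\geq0$. By \eqref{duh},
\[
u_i(\tau,s)=\big(P_{s+d_i(t-\tau)}a_i^0\big)(x)+\int_0^{t-\tau}\big(P_{s+d_i(t-\tau-\sigma)}Q_i(a(\sigma))\big)(x)\ud\sigma.
\]
All the indices of $P$ here are at least $s>0$, and $Q_i(a)$ is bounded and continuous on $[0,t]\times\R^N$. We may thus differentiate under the integral sign, and $u_i$ is of class $C^1$. The operator $\partial_\tau+d_i\partial_s$ annihilates these indices, so only the upper limit of the integral contributes. Summing over $i$ and using H3), we find
\begin{equation}\label{transport}
\sum_i(\partial_\tau u_i+d_i\partial_su_i)=-\Big(P_s\sum_iQ_i(a(t-\tau))\Big)(x)\geq0.
\end{equation}

We now differentiate $E(\tau)=\sum_i\int_{\delta_\star\tau}^{2\delta^\star\tau}u_i(\tau,s)\ud s$. By \eqref{transport}, and then by \eqref{coef},
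\begin{align*}
E'(\tau)&\geq\sum_i\Big(2\delta^\star u_i(\tau,2\delta^\star\tau)-\delta_\star u_i(\tau,\delta_\star\tau)-d_i\int_{\delta_\star\tau}^{2\delta^\star\tau}\partial_su_i(\tau,s)\ud s\Big)\\
&=\sum_i\Big((2\delta^\star-d_i)\,u_i(\tau,2\delta^\star\tau)+(d_i-\delta_\star)\,u_i(\tau,\delta_\star\tau)\Big)\\
&\geq\delta^\star\sum_iu_i(\tau,2\delta^\star\tau).
\end{align*}
On the other hand, \eqref{comp} with $r=2\delta^\star\tau$ and the definition \eqref{nu} give
\[
E(\tau)\leq2\delta^\star\tau\Big(\frac{2\delta^\star}{\delta_\star}\Big)^{N/2}\sum_iu_i(\tau,2\delta^\star\tau)=\frac{\tau}{\nu_0}\,\delta^\star\sum_iu_i(\tau,2\delta^\star\tau).
\]
Hence $\tau E'(\tau)\geq\nu_0E(\tau)$, which is the announced monotonicity. At $\tau=t$ only the initial data appear in \eqref{E}, so that $E(t)\leq2\delta^\star t\,m_0$. Therefore $E(\tau)\leq(\tau/t)^{\nu_0}E(t)$ yields \eqref{decay}.
\QED

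\section{End of the proof of Theorem~\ref{T2}: proof of Lemma~\ref{sup}}\label{S4}

Let $L=1+\sup_{[0,T]\times\R^N}M$, which is finite since $T<\Tm$. Take $0<\tau\leq t\leq T$ and $x\in\R^N$. Formula \eqref{duh} with $t_0=t-\tau$ and H1) give
\[
a_i(t,x)\leq\big(P_{d_i\tau}a_i(t-\tau)\big)(x)+K\tau L^{2+\nu_0}.
\]
By \eqref{comp}, we have $P_{d_i\tau}a_i\leq2^{N/2}P_sa_i$ for every $s\in[d_i\tau,2d_i\tau]$. This interval lies in $[\delta_\star\tau,2\delta^\star\tau]$ and has length at least $\delta_\star\tau$. We average over it, sum over $i$, and use \eqref{decay}:
\[
M(t,x)\leq\frac{2^{N/2}}{\delta_\star\tau}E(\tau)+pK\tau L^{2+\nu_0}\leq\kappa m_0\Big(\frac t\tau\Big)^{1-\nu_0}+pK\tau L^{2+\nu_0}.
\]
Choose $\tau=\min\big(t,\,(2pKL^{1+\nu_0})^{-1}\big)$. Then the last term is at most $L/2$, and $t/\tau\leq(1+2pKT)L^{1+\nu_0}$ because $L\geq1$. Taking the supremum over $(t,x)$, we obtain
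\[
L-1\leq\kappa m_0(1+2pKT)\,L^{1-\nu_0^2}+\frac L2.
\]
Using $L\geq1$ once more, we conclude that $L^{\nu_0^2}\leq2+2\kappa m_0(1+2pKT)$. This proves Lemma~\ref{sup}, and with it Theorems~\ref{T2} and~\ref{T1}.
\QED

\appendix

\section{Proof of Proposition~\ref{local}}\label{A}

We use two textbook facts on the heat equation with a constant coefficient $d>0$; see \cite[Chapter~IV]{LSU}. Let $v^0$ and $f$ be bounded and continuous on $\R^N$ and on $[0,T]\times\R^N$, respectively.
\begin{itemize}
\item[(i)] The function $v(t)=P_{dt}v^0+\int_0^tP_{d(t-\sigma)}f(\sigma)\ud\sigma$ is the only bounded continuous distributional solution of $\partial_tv-d\Delta v=f$, $v(0)=v^0$.
\item[(ii)] Let $v^0\in C^\infty(\R^N)$, let $\gamma\in(0,1)$, and let $\mathcal C^\ell$ be the space of functions that belong to the parabolic H\"older class $C^{\ell/2,\ell}$ on compact subsets of $[0,T]\times\R^N$. Then $v\in\mathcal C^\gamma$. If $f\in\mathcal C^{k+\gamma}$ for an integer $k\geq0$, then $v\in\mathcal C^{k+2+\gamma}$.
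\end{itemize}
The local statement (ii) follows from the usual global one by cutting off $v^0$ and $f$. Indeed, bounded data that vanish for $x$ in a ball contribute a function which is smooth inside that ball, up to $t=0$.

\medskip
\noindent{\it Existence and positivity.} Let $a^0$ be continuous, bounded and non negative, and let $R\geq2+\max_i\|a_i^0\|_{L^\infty}$. Let $\lambda>0$ be both a bound and a Lipschitz constant for $Q$ on $[0,R]^p$, for the maximum norm. By H2), on this cube we have
\[0\leq Q_i(a)+\lambda a_i\leq\lambda(1+R).\]
Set $T_0=1/(\lambda(1+R))$. The map $\mathcal T$ defined by
\[
\mathcal T(a)_i(t)=e^{-\lambda t}P_{d_it}a_i^0+\int_0^te^{-\lambda(t-\sigma)}P_{d_i(t-\sigma)}\big(Q_i(a)+\lambda a_i\big)(\sigma)\ud\sigma
\]
then sends $C([0,T_0]\times\R^N;[0,R]^p)$ into itself. It is a contraction for the supremum norm, with ratio $2\lambda T_0\leq2/3$. By (i), applied to $e^{\lambda t}a_i$, its fixed point is a non negative solution of \eqref{sys}.

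\medskip
\noindent{\it Uniqueness and continuation.} By (i), every solution satisfies \eqref{duh}. Since $Q$ is Lipschitz on bounded sets, Gronwall's lemma shows that two solutions with the same data coincide. This defines the maximal solution. The time $T_0$ depends only on $R$ and $Q$. Hence a solution that remains bounded up to a finite time can be continued beyond that time, and it stays non negative.

\medskip
\noindent{\it Regularity.} Let $a^0$ be smooth and $T<\Tm$. By (ii), $a\in\mathcal C^\gamma$. Thus $Q(a)\in\mathcal C^\gamma$, so that $a\in\mathcal C^{2+\gamma}$ is a classical solution. If $Q$ is $C^\infty$, then $a\in\mathcal C^{k+\gamma}$ implies $Q(a)\in\mathcal C^{k+\gamma}$, hence $a\in\mathcal C^{k+2+\gamma}$. By induction, $a$ is $C^\infty$.
\QED

\begin{thebibliography}{99}

\bibitem{BS} G.~I. Barenblatt and G.~I. Sivashinskii, Self-similar solutions of the second kind in nonlinear filtration, {\it Prikl. Mat. Mekh.} 33 (1969), 861--870.

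\bibitem{BDD1} H.~Bouton, L.~Desvillettes and H.~Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186 (2025).

\bibitem{BDD2} H.~Bouton, L.~Desvillettes and H.~Dietert, Simple proofs for the existence of smooth solutions to a reaction-diffusion system modeling reversible chemistry, arXiv:2605.23709 (2026).

\bibitem{CDF} J.~A. Ca\~nizo, L.~Desvillettes and K.~Fellner, Improved duality estimates and applications to reaction-diffusion equations, {\it Comm. Partial Differential Equations} 39 (2014), 1185--1204.

\bibitem{CGV} M.~C. Caputo, T.~Goudon and A.~F. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, {\it Anal. PDE} 12 (2019), 1773--1804. Numbering refers to arXiv:1709.05694.

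\bibitem{CV} M.~C. Caputo and A.~Vasseur, Global regularity of solutions to systems of reaction-diffusion with sub-quadratic growth in any dimension, {\it Comm. Partial Differential Equations} 34 (2009), 1228--1250.

\bibitem{FMT} K.~Fellner, J.~Morgan and B.~Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.

\bibitem{GK} Y.~Giga and R.~V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, {\it Comm. Pure Appl. Math.} 38 (1985), 297--319.

\bibitem{GV} T.~Goudon and A.~Vasseur, Regularity analysis for systems of reaction-diffusion equations, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 117--142.

\bibitem{KPV} S.~Kamin, L.~A. Peletier and J.~L. V\'azquez, On the Barenblatt equation of elasto-plastic filtration, {\it Indiana Univ. Math. J.} 40 (1991), 1333--1362.

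\bibitem{Kan} Ya.~I. Kanel, Solvability in the large of a system of reaction-diffusion equations with the balance condition, {\it Differential Equations} 26 (1990), 331--339.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, {\it Math. USSR-Izv.} 16 (1981), 151--164.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{MP} R.~H. Martin and M.~Pierre, Nonlinear reaction-diffusion systems, in {\it Nonlinear Equations in the Applied Sciences}, Academic Press, 1992, 363--398.

\bibitem{Pie} M.~Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, {\it Milan J. Math.} 78 (2010), 417--455.

\bibitem{PS1} M.~Pierre and D.~Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, {\it SIAM J. Math. Anal.} 28 (1997), 259--269.

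\bibitem{PS2} M.~Pierre and D.~Schmitt, Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth, {\it Discrete Contin. Dyn. Syst.} 43 (2023), 1686--1701.

\bibitem{Sou} Ph.~Souplet, Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth, {\it J. Evol. Equ.} 18 (2018), 1713--1720.

\bibitem{Str} M.~Struwe, On the evolution of harmonic maps in higher dimensions, {\it J. Differential Geom.} 28 (1988), 485--502.

\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic systems, {\it Manuscripta Math.} 5 (1971), 299--308.

\bibitem{YKSTZ} J.~Yang, A.~Kostianko, C.~Sun, B.~Q. Tang and S.~Zelik, Non-concentration phenomenon for one dimensional reaction-diffusion systems with mass dissipation, arXiv:2205.02498 (2022).

\end{thebibliography}

\end{document}
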